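\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcT}{\mathcal{T}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Proj}{Proj}
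\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\length}{length}

\title[Rank $2$ Fano bundles on Fano $3$-folds]{Rank two Fano bundles on Fano threefolds of higher Picard rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all indecomposable rank two vector bundles with Fano projectivization on smooth complex Fano threefolds of Picard rank at least two. There are eighteen types, and they occur on fifteen families of threefolds, all of Picard rank two or three. Together with the known case of Picard rank one, this completes the classification of Fano fourfolds that are $\P^1$-bundles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A vector bundle $\mcE$ on a projective manifold $X$ is called a \emph{Fano bundle} when $\P_X(\mcE)$ has ample anticanonical divisor. The base is then Fano as well \cite{SW90a}. Szurek and Wi\'sniewski listed the rank $2$ Fano bundles on surfaces in \cite{SW90b}, and began the corresponding classification on $3$-folds in \cite{SW90a}. The latter problem asks for all Fano $4$-folds with a $\P^1$-bundle structure.

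Decomposable bundles are governed by a numerical condition: $\mcO_X\oplus\mcO_X(L)$ is Fano exactly when $-K_X+L$ and $-K_X-L$ are both ample. The problem is therefore to find the indecomposable ones.

\subsection{Known Results}
Rank $2$ Fano bundles on $\P^3$ and on the quadric $3$-fold were classified in \cite{SW90a,SSW91}. Langer \cite{Lan98} studied Fano $4$-folds of Picard rank $2$ that are scrolls over $3$-folds. Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS14} classified rank $2$ Fano bundles on all Fano manifolds with $H^2\simeq H^4\simeq\mathbb Z$. Their theorem covers the $17$ families of Fano $3$-folds of Picard rank $1$.

On the other $88$ families, Wi\'sniewski \cite{Wis89} treated the case in which $\P_X(\mcE)$ has index $2$. To our knowledge the general case has remained open. We settle it here.

\subsection{Main Results}
Every bundle in our list is pulled back from one of the following globally generated rank $2$ bundles.
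\begin{itemize}
\item The bundle $\mcT:=T_{\P^2}(-1)$ on $\P^2$.
\item A locally free sheaf $\mcG_1$, $\mcG_2$ or $\mcG_3$ on $\P^2$ with a resolution
\begin{gather*}
0\to\mcO(-1)\to\mcO(1)\oplus\mcO^{\oplus2}\to\mcG_1\to0,\\
0\to\mcO(-1)^{\oplus2}\to\mcO^{\oplus4}\to\mcG_2\to0,\qquad
0\to\mcO(-2)\to\mcO^{\oplus3}\to\mcG_3\to0.
\end{gather*}
\item A locally free sheaf $\mcG_0$ on $\P^1\times\P^1$ with a resolution
$0\to\mcO(-1,-1)\to\mcO^{\oplus3}\to\mcG_0\to0$.
\item A null-correlation bundle $\mcN$ on $\P^3$, twisted so that $\det\mcN=\mcO(2)$.
\item The universal quotient bundle $\mcS$ on $\Gr(2,4)$.
\end{itemize}
Let $Q$ be a smooth hyperplane section of $\Gr(2,4)$, and let $W\subset\P^2\times\P^2$ be a smooth divisor of bidegree $(1,1)$. Let $V_7$ be the blow-up of $\P^3$ at a point $p$. Projection from $p$ makes $V_7$ a $\P^1$-bundle over $\P^2$.

\begin{thm}\label{mainthm}
Let $X$ be a Fano $3$-fold with $\rho(X)\geq2$, and let $\mcE$ be a rank $2$ vector bundle on $X$. Then $\mcE$ is an indecomposable Fano bundle if and only if, up to isomorphism and twist by a line bundle, $(X,\mcE)$ is one of the pairs $(X,\mcF)$ in Table~\ref{table}.
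\end{thm}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|p{80mm}|c|c}
No.&Family&$X$&$\mcF$ from&$(-K_{\P(\mcF)})^4$\\\hline
1&2-18&double cover of $\P^1\times\P^2$ branched in a $(2,2)$-divisor&$\mcT$&144\\
2&2-24&$(1,2)$-divisor in $\P^2\times\P^2$&$\mcT$&192\\
3&2-32&$W$&$\mcT$&336\\
4&2-34&$\P^1\times\P^2$&$\mcT$&384\\
5&2-35&$V_7$&$\mcT$&400\\
6&3-17&$(1,1,1)$-divisor in $\P^1\times\P^1\times\P^2$&$\mcT$&240\\
7&3-19&$V_7$ blown up in a conic whose plane misses $p$&$\mcT$&256\\
8&3-24&$W$ blown up in a fiber of the second projection&$\mcT$&288\\
9&3-26&$V_7$ blown up in a line that misses $p$&$\mcT$&320\\
10&3-28&$\P^1\times\F_1$&$\mcT$&336\\
11&2-34&$\P^1\times\P^2$&$\mcG_1$&368\\
12&2-34&$\P^1\times\P^2$&$\mcG_2$&304\\
13&2-34&$\P^1\times\P^2$&$\mcG_3$&240\\
14&3-27&$\P^1\times(\P^1\times\P^1)$&$\mcG_0$&288\\
15&2-33&$\P^3$ blown up in a line&$\mcN$&304\\
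16&2-31&$Q$ blown up in a line&$\mcS$&320\\
17&2-29&$Q$ blown up in a conic&$\mcS$&272\\
18&3-31&a singular hyperplane section of $\Gr(2,4)$ blown up at its vertex&$\mcS$&368
\end{tabular}
\medskip
\caption{The bundle $\mcF$ is pulled back by the natural morphism. In Nos.~2, 3 and 8 this is the map to the first factor $\P^2$. Families are numbered as in \cite{MM81}.}
\label{table}
\end{table}

The classification has two consequences that can be stated without the list.

\begin{cor}\label{cor-gg}
An indecomposable rank $2$ bundle on a Fano $3$-fold $X$ is Fano if and only if it has a globally generated twist $\mcF$ such that $-K_X-c_1(\mcF)$ is ample.
\end{cor}

\begin{cor}\label{cor-split}
Every rank $2$ Fano bundle on a Fano $3$-fold of Picard rank at least $4$ is a sum of line bundles.
\end{cor}

\subsection{Strategy for Proofs}
On a rational curve of anticanonical degree $1$, a Fano bundle is trivial up to twist. It therefore descends when a ruled surface is blown down to a curve. Szurek and Wi\'sniewski used such a descent on del Pezzo surfaces \cite{SW90b}. We show that the descended bundle is again Fano whenever the new base is Fano.

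This reduces the problem to two steps, modeled on Mori and Mukai's classification of the $3$-folds themselves \cite{MM81,MM83}. First we treat the $3$-folds that admit no such blow-down. They are conic bundles, and the splitting type of $\mcE$ on the conics shows that $\mcE$ either comes from the base surface or is an extension of two line bundles. Then we decide which curves can be blown up without destroying the Fano property. The restrictions come from curves of anticanonical degree at most $3$ on $\P(\mcE)$.

\subsection{Organization of this article}
Section~\ref{sec-prelim} states the classification results that we use and proves the descent statements. Sections~\ref{sec-prim} and~\ref{sec-blowup} carry out the two steps. Section~\ref{sec-concl} assembles the proofs of the main results.

\begin{NaC}
The ground field is $\C$, and Fano varieties are smooth.
\begin{itemize}
\item We write $\pi\colon\P(\mcE)=\Proj\Sym\mcE\to X$, with tautological class $\xi$. In rank $2$,
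\begin{equation}\label{eq-K}
-K_{\P(\mcE)}=2\xi+\pi^*(-K_X-c_1(\mcE)).
\end{equation}
\item The discriminant $\Delta(\mcE):=4c_2(\mcE)-c_1(\mcE)^2$ is invariant under twists.
\item When the morphisms are clear, $t$, $h$ and $H$ denote the pull-backs of the hyperplane classes of $\P^1$, of $\P^2$, and of $\P^3$ or $Q$, respectively.
\item The exceptional plane of $V_7$ is $D_0$. Thus $h=H-D_0$ and $-K_{V_7}=2H+2h$.
\end{itemize}
\end{NaC}

\section{Preliminaries}\label{sec-prelim}

\subsection{Known classifications}

\begin{thm}[\cite{SW90b}]\label{thm-surf}
Up to twist, an indecomposable rank $2$ Fano bundle on $\P^2$ is $\mcT$ or a bundle of type $\mcG_1$, $\mcG_2$ or $\mcG_3$. On $\P^1\times\P^1$ it is a bundle of type $\mcG_0$.
\end{thm}

\begin{rem}\label{rem-surf}
We record some properties of these bundles.
\begin{enumerate}
\item The discriminants of $\mcT,\mcG_1,\mcG_2,\mcG_3,\mcG_0$ are $3,4,8,12,6$. A split bundle on $\P^2$ has $\Delta\leq0$. A globally generated split bundle on $\P^1\times\P^1$ with determinant $\mcO(1,1)$ has $\Delta\leq2$. So all five types are indecomposable.
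\item On every line, $\mcT$ restricts to $\mcO\oplus\mcO(1)$.
\item For $i=1,2,3$, the restriction of $\mcG_i$ to a line is $\mcO(1)^{\oplus2}$ or $\mcO\oplus\mcO(2)$. Lines of the second kind are called \emph{jumping lines}. They exist because $\mcG_i(-1)$ is not trivial, and their locus in the dual plane is the zero set of a determinant \cite{OSS}. Hence there are infinitely many of them, and they cover $\P^2$.
\item The three forms defining $\mcG_0$ give a double cover $\varphi\colon\P^1\times\P^1\to\P^2$ with $\mcG_0=\varphi^*\mcT$. On both rulings, $\mcG_0$ restricts to $\mcO\oplus\mcO(1)$.
\end{enumerate}
In particular, each of these bundles admits a surjection onto $\mcO_\Lambda$ for some curve $\Lambda$.
\end{rem}

\begin{thm}[\cite{SW90a,SSW91,MOS14}]\label{thm-rho1}
Let $\mcE$ be an indecomposable rank $2$ Fano bundle on a Fano $3$-fold $X$ with $\rho(X)=1$. After a twist, one of the following holds.
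\begin{enumerate}
\item[(a)] $X=\P^3$ and $\mcE=\mcN$.
\item[(b)] $X=Q$ and $\mcE=\mcS|_Q$.
\item[(c)] $X=Q$ and $\mcE$ is the pull-back of $\mcN$ by a linear projection $Q\to\P^3$ of degree $2$.
\item[(d)] $X$ is a del Pezzo $3$-fold of degree $4$ or $5$, and $\mcE$ is globally generated with $2c_1(\mcE)=-K_X$.
\end{enumerate}
\end{thm}

A Fano $3$-fold is \emph{primitive} if it is not the blow-up of a Fano $3$-fold along a smooth irreducible curve.

\begin{thm}[\cite{MM81,MM83}]\label{thm-MM}
Let $X$ be a primitive Fano $3$-fold with $\rho(X)\geq2$. Then there is a conic bundle $f\colon X\to S$ with $\rho(X)=\rho(S)+1$, as follows.
\begin{enumerate}
\item $S=\P^2$ and $f$ is smooth. Here $X$ is $W$, $\P^1\times\P^2$, $V_7$ or $\P(\mcO\oplus\mcO(2))$.
\item $S=\P^2$ and $f$ has singular fibers. Here $X$ is one of:
\begin{itemize}
\item \textup{(2-2), (2-18)} a double cover of $\P^1\times\P^2$ branched in bidegree $(2,4)$, respectively $(2,2)$;
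\item \textup{(2-8)} a double cover of $V_7$ branched in an anticanonical divisor;
\item \textup{(2-24)} a $(1,2)$-divisor in $\P^2\times\P^2$, with $f$ the first projection;
\item \textup{(2-6)} a $(2,2)$-divisor in $\P^2\times\P^2$, or a double cover of $W$ branched in an anticanonical divisor. Both projections are conic bundles with singular fibers.
\end{itemize}
\item $S=\P^1\times\P^1$ and $f$ is smooth. Here $X$ is $(\P^1)^3$ or $\P(\mcO\oplus\mcO(1,1))$.
\item $S=\P^1\times\P^1$ and $f$ has singular fibers. Here $X$ is one of:
\begin{itemize}
\item \textup{(3-1)} a double cover of $(\P^1)^3$ branched in tridegree $(2,2,2)$. All three projections to $\P^1\times\P^1$ are conic bundles with singular fibers;
\item \textup{(3-2)} a $3$-fold containing a divisor $D\simeq\P^1\times\P^1$ with $\mcO_D(D)=\mcO(-1,-1)$.
\end{itemize}
\end{enumerate}
\end{thm}

\subsection{Restriction to subvarieties}
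For the rest of this section, $\mcE$ is a rank $2$ Fano bundle on a Fano $3$-fold $X$.

\begin{lem}\label{lem-sec}
Let $Z\subset X$ be a closed subvariety, and let $\mcE|_Z\to\mcL$ be a surjection onto a line bundle. Then $(-K_X-c_1(\mcE))|_Z+2c_1(\mcL)$ is ample.
\end{lem}

\begin{proof}
This is the restriction of \eqref{eq-K} to the section over $Z$ defined by $\mcL$.
\end{proof}

\begin{defi}
Let $\Gamma\subset X$ be a smooth rational curve with $\mcE|_\Gamma\simeq\mcO(i)\oplus\mcO(j)$. Put
\[
\delta(\Gamma):=|i-j|,\qquad w(\Gamma):=-K_X\cdot\Gamma-\delta(\Gamma).
\]
We call $\Gamma$ \emph{tight} if $w(\Gamma)=1$.
\end{defi}

Lemma~\ref{lem-sec} gives
\begin{equation}\label{eq-w}
w(\Gamma)\geq1.
\end{equation}
Thus a smooth rational curve of anticanonical degree $1$ is tight and has $\delta=0$.

\subsection{Descent of Fano bundles}
Let $\sigma\colon V\to V'$ be the blow-up of a smooth variety along a smooth center of codimension $2$. We use the standard fact that a bundle which is trivial on all positive-dimensional fibers of $\sigma$ is the pull-back of a bundle on $V'$ \cite{Ish83}. Indeed, the conormal bundle of such a fiber is the sum of $\mcO(1)$ and a trivial bundle, so its symmetric powers have no $H^1$. By the theorem on formal functions, a trivialization on the fiber extends to a neighborhood.

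\begin{prop}\label{prop-down}
Suppose that $\sigma\colon X\to Y$ is the blow-up of a Fano $3$-fold $Y$ along a smooth irreducible curve $C$. Then a twist of $\mcE$ is isomorphic to $\sigma^*\mcE'$ for a Fano bundle $\mcE'$ on $Y$.
\end{prop}

\begin{proof}
Let $D$ be the exceptional divisor. The fibers of $D\to C$ have $\delta=0$. After twisting by a multiple of $D$, we therefore have $\mcE=\sigma^*\mcE'$.

Put $P=\P(\mcE)$ and $P'=\P(\mcE')$. Then $P$ is the blow-up of $P'$ along $\Sigma=\P(\mcE'|_C)$. The pull-back of $-K_{P'}$ is the sum of $-K_P$ and the exceptional divisor. Hence $-K_{P'}$ is big and has positive degree on every curve not contained in $\Sigma$.

We claim that $-K_{P'}|_\Sigma$ is ample. If $\mcE'|_C$ is semistable, then $-K_{\Sigma/C}$ is nef, and the claim follows from $-K_Y\cdot C>0$. Otherwise, let $\mcL$ be the destabilizing quotient of $\mcE'|_C$, and put
\[
k:=-K_Y\cdot C-\deg\mcE'|_C+2\deg\mcL.
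\]
By the description of the ample cone of a ruled surface, the claim is equivalent to $k>0$.

Let $N$ be the normal bundle of $C$, so that $D=\P(N^\vee)$. Apply Lemma~\ref{lem-sec} to $D$ and the pull-back of $\mcL$. It shows that $N^\vee$ becomes ample after tensoring with a line bundle of degree $k$. Therefore
\[
2k>\deg N=-K_Y\cdot C+2g(C)-2\geq-1.
\]
If $k\leq0$, then $k=0$, $g(C)=0$ and $\deg N=-1$. In that case $N^\vee$ is an ample bundle of rank $2$ and degree $1$ on $\P^1$, which is impossible. This proves the claim.

Thus $-K_{P'}$ is big and positive on all curves. It is semiample by the base point free theorem, and hence ample.
\end{proof}

\begin{prop}\label{prop-conic}
Let $f\colon X\to S$ be a conic bundle, where $S$ is $\P^2$ or $\P^1\times\P^1$ and $\rho(X)=\rho(S)+1$.
\begin{enumerate}
\item If $c_1(\mcE)$ has even degree on the fibers, then a twist of $\mcE$ is $f^*\mcG$ for a Fano bundle $\mcG$ on $S$. This always happens when $f$ has a singular fiber.
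\item If $c_1(\mcE)$ has odd degree on the fibers, then $f$ is smooth and there is an extension of line bundles
\begin{equation}\label{eq-ext}
0\to\mcA\to\mcE\to\mcB\to0
\end{equation}
such that $M:=c_1(\mcA)-c_1(\mcB)$ has degree $1$ on the fibers. Moreover, $\Delta(\mcE)=-M^2$, and $\mcE$ is decomposable if and only if \eqref{eq-ext} splits.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $f$ has a singular fiber. The components of singular fibers have anticanonical degree $1$, and they are all numerically equivalent. So $\mcE$ restricts to $\mcO(i)^{\oplus2}$ on each of them, with the same $i$. Twisting by $\mcO(iK_X)$, we may assume that $i=0$. If instead $f$ is smooth, it is the projectivization of a vector bundle, since $S$ is rational. In the even case we may again assume that $c_1(\mcE)$ has degree $0$ on the fibers.

By \eqref{eq-w}, $\mcE$ is now trivial on each smooth fiber. It is trivial on each singular fiber too: the ideal of a line in a singular conic is $\mcO_{\P^1}(-1)$, so a trivialization on that line extends to the conic. Cohomology and base change gives $\mcE=f^*\mcG$ with $\mcG=f_*\mcE$.

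It remains to see that $\mcG$ is Fano; compare \cite{Wis91}. Let $f'\colon\P(\mcE)\to\P(\mcG)$ be the induced conic bundle, and let $R\subset S$ be the discriminant divisor of $f$. The formula $f_*(K_{X/S}^2)\equiv-R$ (see \cite{MM83}) gives
\[
f'_*\bigl(K_{\P(\mcE)}^2\bigr)\equiv-4K_{\P(\mcG)}-\pi^*R.
\]
Take an ample divisor $B$ on $\P(\mcG)$ and a small rational $\varepsilon>0$. Then $-K_{\P(\mcE)}-\varepsilon f'^*B$ is ample. Since $f'$ is flat, the push-forward of its square is nef. This push-forward is
\[
-4K_{\P(\mcG)}-\pi^*R-4\varepsilon B.
\]
Effective divisors on $S$ are nef, so $-K_{\P(\mcG)}$ is ample.

(2) The map $f$ is smooth by (1), and all fibers have $\delta=1$ by \eqref{eq-w}. The summands of larger degree on the fibers form a line subbundle $\mcA$. This gives \eqref{eq-ext} and the formula for $\Delta$. If $\mcE$ is a sum of line bundles, then one of them is $\mcA$.
\end{proof}

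\section{Fano bundles on primitive Fano $3$-folds}\label{sec-prim}

This section proves the following statement.

\begin{thm}\label{thm-prim}
Let $\mcE$ be an indecomposable rank $2$ Fano bundle on a primitive Fano $3$-fold $X$ with $\rho(X)\geq2$. Up to isomorphism and twist, $(X,\mcE)$ is one of Nos.~\textup{1--5}, \textup{11--14} and \textup{18} in Table~\ref{table}.
\end{thm}

Let $f\colon X\to S$ be as in Theorem~\ref{thm-MM}. When $X$ is $W$ or $(\P^1)^3$, we choose, if possible, a projection on whose fibers $c_1(\mcE)$ has even degree.

\subsection{Proof of Theorem~\ref{thm-prim} for even fiber degree}
By Proposition~\ref{prop-conic}, we may assume that $\mcE=f^*\mcG$, where $\mcG$ is one of the bundles in Theorem~\ref{thm-surf}. Put
\[
A:=-K_X-f^*c_1(\mcG).
\]

\begin{lem}\label{lem-dom}
If an irreducible surface $Z\subset X$ dominates $S$, then $-A|_Z$ is not nef.
\end{lem}

\begin{proof}
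Choose a curve $\Lambda\subset S$ such that $\mcG$ surjects onto $\mcO_\Lambda$. The intersection $Z\cap f^{-1}(\Lambda)$ contains a curve, and $A$ has positive degree on it by Lemma~\ref{lem-sec}.
\end{proof}

\emph{The base $\P^2$.} Suppose that $X$ is of type 2-2, of type 2-8, or $\P(\mcO\oplus\mcO(2))$. Let $Z$ be, respectively, a general fiber over $\P^1$, a component of the preimage of $D_0$, or the negative section. In each case $-K_X|_Z=h|_Z$. Since $f^*c_1(\mcG)$ is $h$ or $2h$, this contradicts Lemma~\ref{lem-dom}.

Suppose that $X$ is of type 2-6, and let $h'$ be the hyperplane class of the other plane. By Proposition~\ref{prop-conic}, a twist of $\mcE$ also comes from that plane. Hence $\Delta(\mcE)\cdot h'=0$. But $\Delta(\mcE)=f^*\Delta(\mcG)$ is a positive multiple of a fiber of $f$, on which $h'$ is positive. This is a contradiction.

On $\P^1\times\P^2$ we obtain Nos.~4 and 11--13.

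It remains to exclude $\mcG_1$, $\mcG_2$ and $\mcG_3$ on the other four families. For 2-18 take $Z$ to be a general fiber over $\P^1$, and for $V_7$ take $Z=D_0$. In both cases $-K_X|_Z=2h|_Z$, so Lemma~\ref{lem-dom} applies.

For $W$ and 2-24, write the equation of $X$ as $\sum_i x_iq_i(y)=0$. Smoothness of $X$ implies that the $q_i$ have no common zero. They therefore define a finite surjective map from the second plane to the dual of the first. Consequently, every line in the first plane is the isomorphic image of a fiber $\Gamma$ of the second projection. For a jumping line we get $-K_X\cdot\Gamma=\delta(\Gamma)=2$, contrary to \eqref{eq-w}. Only Nos.~1, 2, 3 and 5 remain.

\emph{The base $\P^1\times\P^1$.} Here $\mcG$ is of type $\mcG_0$. Type 3-1 is excluded in the same way as 2-6: a twist of $\mcE$ descends along another projection, so $\Delta(\mcE)$ has degree $0$ against the class of the third factor, whereas a fiber of $f$ does not.

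Suppose that $X$ is of type 3-2 or is $\P(\mcO\oplus\mcO(1,1))$. Then $X$ contains $D\simeq\P^1\times\P^1$ with $\mcO_D(D)=\mcO(-1,-1)$. If $D$ did not dominate $S$, it would be the pull-back of a curve, because $\rho(X)=\rho(S)+1$. It would then be nef, which it is not. So $f^*c_1(\mcG)|_D$ is nef and big, and has bidegree at least $(1,1)$. Since $-K_X|_D=\mcO(1,1)$, this contradicts Lemma~\ref{lem-dom}.

The only case left is $X=(\P^1)^3$, which gives No.~14.\qed

\subsection{Proof of Theorem~\ref{thm-prim} for odd fiber degree}\label{subsec-odd}
Now $f$ is a $\P^1$-bundle and \eqref{eq-ext} does not split. Therefore
\begin{equation}\label{eq-H1}
H^1(S,f_*\mcO(M))=H^1(X,\mcO(M))\neq0.
\end{equation}
Note that $X\simeq\P(f_*\mcO(M))$ over $S$.

If $X$ is $\P^1\times\P^2$, $V_7$ or $\P(\mcO\oplus\mcO(2))$, then $f_*\mcO(M)$ is a sum of line bundles on $\P^2$. This contradicts \eqref{eq-H1}.

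If $X=W$, write $M=mh+h'$, where $h'$ comes from the second plane. Then $f_*\mcO(M)=\Omega_{\P^2}(m+2)$, and \eqref{eq-H1} forces $m=-2$. As $c_1(\mcE)\equiv M\pmod2$, the degree of $c_1(\mcE)$ on the fibers of the second projection is even. This contradicts our choice of $f$.

If $X=(\P^1)^3$, then $c_1(\mcE)$ is odd on all three rulings. Apply Proposition~\ref{prop-conic}(2) to the first and third rulings. We obtain classes $M=(1,m,n)$ and $M'=(u,v,1)$ with odd entries and $M^2=M'^2$. Comparing coefficients gives
\[
m=uv,\qquad n=u,\qquad mn=v.
\]
Hence $n^2=1$. Using the second ruling in place of the third, we also get $m^2=1$. But $H^1(\mcO(1,\pm1,\pm1))=0$ for all choices of signs, contrary to \eqref{eq-H1}.

Finally, let $X=\P(\mcO\oplus\mcO(1,1))$. Let $\eta$ be its tautological class, and let $a$ and $b$ be the pull-backs of $\mcO(1,0)$ and $\mcO(0,1)$. Write $M=\eta+ma+nb$. The negative section $D$ has $\eta|_D=0$, and both of its rulings have anticanonical degree $1$. Thus $m$ and $n$ are even, and a twist of $\mcE|_D$ is pulled back from $\P^1$. It follows that
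\[
0=\Delta(\mcE)\cdot D=-2mn.
\]
After exchanging the two factors of $S$, we may assume that $m=0$. Then
\begin{equation}\label{eq-331}
H^1(X,\mcO(M))=H^1(S,\mcO(0,n))\oplus H^1(S,\mcO(1,n+1)),
\end{equation}
and so $n\leq-2$.

Take $Z\in|a|$. Then $Z\simeq\F_1$, and its $(-1)$-curve is a ruling of $D$. A twist of $\mcE|_Z$ therefore descends to a bundle $\mcG'$ on $\P^2$. Its first Chern class is odd, because the fibers of $f$ in $Z$ map to lines. The strict transform of any line has anticanonical degree at most $3$. By \eqref{eq-w}, $\mcG'$ has $\delta=1$ on every line.

By Van de Ven's theorem, a uniform rank $2$ bundle on $\P^2$ splits or is a twist of the tangent bundle (see \cite{OSS}). Hence $\Delta(\mcG')\in\{-1,3\}$. On the other hand,
\[
\Delta(\mcG')=-M^2\cdot a=-1-2n\geq3.
\]
So $n=-2$. The space \eqref{eq-331} is then one-dimensional, and $\mcE$ is determined up to twist.

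To identify it, fix a two-dimensional subspace $U_0\subset\C^4$. Consider the variety of flags $U_1\subset U_2\subset U_3\subset\C^4$ with $\dim U_i=i$ and $U_1\sub U_0\subset U_3$. It is isomorphic to $X$, with $f$ given by $(U_1,U_3)$. The map $U_2\colon X\to\Gr(2,4)$ is the blow-up of the vertex of a singular hyperplane section, and it pulls the Pl\"ucker class back to $\eta$. The pull-back $\mcF$ of $\mcS$ fits into
\[
0\to U_3/U_2=\mcO(\eta-b)\to\mcF\to\C^4/U_3=\mcO(b)\to0.
\]
This sequence does not split, since $\mcF$ is globally generated while $\eta-b$ is not nef on $D$. Thus $\mcE$ is a twist of $\mcF$, and we obtain No.~18.\qed

\section{Fano bundles on blow-ups}\label{sec-blowup}

Let $\mcF$ be a rank $2$ Fano bundle on a Fano $3$-fold $Y$. Call a smooth irreducible curve $C\subset Y$ an \emph{admissible center} if the pull-back of $\mcF$ to the blow-up $X$ of $Y$ along $C$ is Fano.

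\begin{thm}\label{thm-up}
Let $(Y,\mcF)$ be a pair from Theorem~\ref{thm-rho1} or Table~\ref{table}, and let $C$ be an admissible center. Then the blown-up pair is one of Nos.~\textup{6--10} and \textup{15--17}.
\end{thm}

\subsection{Preliminaries on admissible centers}

\begin{lem}\label{lem-secant}
Let $C$ be an admissible center, and let $\Gamma\neq C$ be a smooth rational curve on $Y$. Then
\[
\length(\Gamma\cap C)<w(\Gamma).
\]
In particular, $C$ meets no tight curve other than itself.
\end{lem}

\begin{proof}
The strict transform $\widetilde\Gamma$ has the same value of $\delta$ as $\Gamma$. Its anticanonical degree is smaller by $\length(\Gamma\cap C)$. Now apply \eqref{eq-w} on $X$.
\end{proof}

\begin{cor}\label{cor-cover}
Suppose that $Y$ is covered by tight curves, each of which meets another tight curve. Then there is no admissible center.
\end{cor}

\begin{proof}
An admissible center meets one of the covering curves, and so equals it. It then meets a different tight curve.
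\end{proof}

\subsection{Proof of Theorem~\ref{thm-up} with $\rho(Y)=1$}
We go through the cases of Theorem~\ref{thm-rho1}.

(a) The bundle $\mcN$ is defined by a symplectic form on $\C^4$. It restricts to $\mcO\oplus\mcO(2)$ on isotropic lines, so these lines have $w=2$.

Suppose that $\deg C\geq2$, and take $x\in C$. If the plane $x^\perp$ contains a second point of $C$, then the line joining it to $x$ is an isotropic secant. Otherwise $x^\perp$ meets $C$ at $x$ with multiplicity at least $2$, and the tangent line at $x$ is isotropic. Both possibilities contradict Lemma~\ref{lem-secant}. Hence $C$ is a line, and we obtain No.~15.

(b) Every line on $Q$ has $w=2$. Suppose that $\deg C\geq3$, and take $x\in C$. If the tangent hyperplane of $Q$ at $x$ contains a second point of $C$, then the line joining it to $x$ lies on $Q$.

Otherwise this hyperplane meets $C$ at $x$ with multiplicity at least $3$. Let $\beta$ be the bilinear form of $Q$, and let $\gamma$ be a lift to $\C^5$ of a local parametrization of $C$ at $x$. Differentiating $\beta(\gamma,\gamma)=0$ twice gives
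\[
\beta(\gamma'(0),\gamma'(0))=-\beta(\gamma(0),\gamma''(0))=0.
\]
So the tangent line of $C$ at $x$ lies on $Q$. Again both possibilities contradict Lemma~\ref{lem-secant}. Hence $C$ is a line or a conic, and we obtain No.~16 or No.~17.

(c), (d) In case (c), a line on $Q$ is tight if its image in $\P^3$ is isotropic. This is one linear condition on the Pl\"ucker coordinates of the $3$-dimensional family of lines. In case (d), the lines form a surface, and all of them are tight. In both cases we can choose a complete one-dimensional family of tight lines that does not have $C$ as a member. These lines sweep out a divisor, which is ample and so meets $C$. Thus there is no admissible center.\qed

\subsection{Proof of Theorem~\ref{thm-up} for Nos.~3, 4 and 5}
Here $\mcF=f^*\mcT$ for a $\P^1$-bundle $f\colon Y\to\P^2$. The fibers of $f$ have $w=2$. By Lemma~\ref{lem-secant},
\begin{equation}\label{eq-emb}
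\text{either $C$ is a fiber of $f$, or $f|_C$ is a closed embedding.}
\end{equation}

\emph{No.~3.} The fibers of the second projection are tight and cover $W$. So $C$ is one of them, and we obtain No.~8.

\emph{No.~5.} All lines in $D_0$ are tight. Hence $C\cap D_0=\varnothing$, and in particular $C$ is not a fiber of $f$. By \eqref{eq-emb}, $f$ embeds $C$ as a plane curve. Since $H|_C=h|_C$ and plane curves are linearly normal, we have $h^0(C,H|_C)\leq3$. So $C$, viewed in $\P^3$, lies in a plane.

If $C$ is not a line, this plane misses $p$, because projection from $p$ embeds $C$. The lines in the plane have $w=4-1=3$, so $\deg C\leq2$. We obtain No.~9 or No.~7.

\emph{No.~4.} If $C$ is a fiber of $f$, we obtain No.~10. Assume that it is not. Every line in a plane $\{s\}\times\P^2$ has $w=2$.

If $C$ lies in such a plane, it is therefore a line $\{s\}\times L$. Contract the strict transform of $\P^1\times L$ in $X$ onto $L$. This elementary transformation produces a $\P^1$-bundle over $\P^2$ with disjoint sections whose normal bundles are $\mcO(-1)$ and $\mcO(1)$. Thus it produces $V_7$, and the new center is a line in the positive section. We obtain No.~9.

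Otherwise $C$ meets each plane $\{s\}\times\P^2$ in length $1$, since any length $2$ subscheme of a plane lies on a line. By \eqref{eq-emb}, $C$ is the graph of an embedding $\P^1\to\P^2$. Its image is a conic or a line.

If the image is a conic, then in suitable coordinates $C$ is the complete intersection
\[
s_0x_1-s_1x_0=s_0x_2-s_1x_1=0.
\]
So $X$ is a $(1,1,1)$-divisor in $\P^1\times\P^1\times\P^2$, and we obtain No.~6.

If the image is a line $L_0$, identify $\P^1$ with $L_0$. Then
\[
X=\{(s,x,L)\in L_0\times\P^2\times(\P^2)^\vee\mid s\in L,\ x\in L\}.
\]
The projection to $(x,L)$ is the blow-up of $W$ along the fiber $\{L=L_0\}$. We obtain No.~8.\qed

\subsection{Proof of Theorem~\ref{thm-up} for the remaining pairs}
We show that none of these pairs has an admissible center.

\emph{Nos.~7 and 9.} The map $f\colon Y\to\P^2$ is a conic bundle. Over a conic or a line, its fibers are unions of two tight curves. If $f(C)$ is a curve, then $C$ meets one of these fibers. If $C$ is a component of such a fiber, it meets the other component. If $C$ is a smooth fiber, it meets $D_0$, which is covered by tight lines. Each possibility contradicts Lemma~\ref{lem-secant}.

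In all other cases we verify the hypothesis of Corollary~\ref{cor-cover}.

\emph{Nos.~1 and 17.} The fibers of the natural map $Y\to\P^1$ are quadric surfaces. On a line in a fiber, $-K_Y$ has degree $2$ and $\mcF$ has degree $1$. These lines are tight and cover $Y$, and each of them meets another.

\emph{Nos.~2, 6 and 8.} The $3$-fold $Y$ is a $\P^1$-bundle over $\P^2$, $\P^1\times\P^1$ or $\F_1$, respectively. The morphism $f\colon Y\to\P^2$ that defines $\mcF$ maps its fibers isomorphically onto lines, so they are tight. Also $f$ is a conic bundle, with discriminant of degree $3$, $2$ or $1$. Hence each fiber of the $\P^1$-bundle meets a component of a singular conic, which is tight.

\emph{No.~10.} The rulings of the surfaces $\{s\}\times\F_1$ are tight. Each of them meets the $(-1)$-curve of its surface, which is also tight.

\emph{Nos.~11--13.} Jumping lines in the planes $\{s\}\times\P^2$ have $w=3-2=1$. By Remark~\ref{rem-surf}(3), they cover each plane, and each of them meets another.

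\emph{No.~14.} Both rulings of each surface $\{s\}\times\P^1\times\P^1$ are tight.

\emph{No.~15.} The fibers of $Y\to\P^1$ are the planes $\Pi\subset\P^3$ containing the blown-up line. The lines in $\Pi$ through the point $\Pi^\perp$ are isotropic, so they have $w=3-2=1$. They cover $\Pi$ and meet one another.

\emph{No.~16.} Projection from the blown-up line makes $Y$ a $\P^1$-bundle over $\P^2$. Its fibers map isomorphically onto lines of $Q$, so they are tight. Each has intersection number $1$ with the exceptional divisor, which is covered by tight curves contracted in $Q$.

\emph{No.~18.} The fibers over $\P^1\times\P^1$ are tight. Each of them meets the negative section, whose rulings are tight.\qed

\section{Conclusions}\label{sec-concl}

We first check that all the listed pairs occur.

\begin{prop}\label{prop-exist}
For every pair $(X,\mcF)$ in Table~\ref{table}, the bundle $\mcF$ is indecomposable and globally generated, and $A:=-K_X-c_1(\mcF)$ is ample. In particular, $\mcF$ is a Fano bundle.
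\end{prop}

\begin{proof}
Global generation is preserved by pull-back. In Nos.~1--17, $\mcF$ is the pull-back of an indecomposable bundle on $\P^2$, $\P^1\times\P^1$, $\P^3$ or $Q$ by a surjection with connected fibers. Such a pull-back preserves the endomorphism algebra, so $\mcF$ is indecomposable. In No.~18, $\mcF$ is the non-split extension of Section~\ref{subsec-odd}. It is indecomposable because any decomposition would have $\mcO(\eta-b)$ as a summand.

We now compute $A$.
\begin{itemize}
\item In No.~1, $A=t+h$ is the pull-back of an ample class by a finite map.
\item In Nos.~2, 3, 4, 6, 11--13 and 14, $A$ comes from a product of projective spaces. Its multidegree is $(1,1)$, $(1,2)$, $(2,2)$, $(1,1,1)$, $(2,1)$ and $(2,1,1)$, respectively.
\item In No.~5, $A=2H+h$ on $V_7\subset\P^3\times\P^2$.
\item In Nos.~7 and 9, $A=h+(2H-D)$, where $D$ is the exceptional divisor over the conic or line. Both summands are base point free. The second is positive on every component of every fiber over $\P^2$.
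\item In Nos.~8 and 10, $X$ is a divisor in $\P^2\times\F_1$ or equals $\P^1\times\F_1$. The class $A$ is the sum of an ample class from the first factor and the ample class $2\ell-e$ from $\F_1$. Here $\ell$ is the pull-back of a line and $e$ is the $(-1)$-curve.
\item In Nos.~15--17, $A=H+(H-D)$, where $D$ is the exceptional divisor. The two summands together embed $X$ in a product of projective spaces.
\item In No.~18, $A=\eta+a+b$ is the tautological class of the ample bundle $\mcO(1,1)\oplus\mcO(2,2)$.
\end{itemize}
Thus $A$ is ample in every case. Since $\xi$ is nef and $\pi$-ample, $2\xi+\pi^*A$ is ample. By \eqref{eq-K}, $\mcF$ is Fano.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Proposition~\ref{prop-exist} proves one implication. For the other, we use induction on $\rho(X)$. If $X$ is primitive, Theorem~\ref{thm-prim} applies.

Otherwise $X$ is the blow-up of a Fano $3$-fold $Y$ along a smooth irreducible curve $C$. By Proposition~\ref{prop-down}, a twist of $\mcE$ is the pull-back of a Fano bundle $\mcE'$ on $Y$, which is again indecomposable. Up to twist, $(Y,\mcE')$ appears in Theorem~\ref{thm-rho1} or, by induction, in Table~\ref{table}. The curve $C$ is an admissible center, so Theorem~\ref{thm-up} finishes the proof.

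The last column of the table follows from
\[
(-K_{\P(\mcF)})^4=8\bigl((-K_X)^3+K_X\cdot\Delta(\mcF)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor-gg} and~\ref{cor-split}]
The condition in Corollary~\ref{cor-gg} is sufficient by \eqref{eq-K}. It is necessary by Theorem~\ref{thm-rho1} when $\rho(X)=1$, and by Theorem~\ref{mainthm} and Proposition~\ref{prop-exist} when $\rho(X)\geq2$. Corollary~\ref{cor-split} holds because every $3$-fold in Table~\ref{table} has Picard rank $2$ or $3$.
\end{proof}

In summary, the projectivization of a rank $2$ bundle on a smooth projective $3$-fold $X$ is a Fano $4$-fold precisely when, up to twist, the bundle is
\begin{itemize}
\item $\mcO_X\oplus\mcO_X(L)$, with $-K_X+L$ and $-K_X-L$ ample,
\item one of the bundles in Theorem~\ref{thm-rho1}, or
\item one of the bundles in Table~\ref{table}.
\end{itemize}

\end{document}
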